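# A short proof that limits of inradius collapsed manifolds are Alexandrov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamaguchi and Zhang proved that a limit of manifolds with boundary is an Alexandrov space if the sectional curvatures are bounded below, the second fundamental forms are bounded, and the inradii tend to zero. We give a short proof. Two applications of a parallelogram inequality show that shortest paths almost lift to the boundary, and the four-point condition then passes from the boundaries to the limit. The method also recovers the description of the limit as a quotient by an involution. It gives their theorem on disconnected boundaries with a constant independent of the dimension.

## 1. Introduction

Throughout, $M$ is a connected Riemannian manifold of dimension $n\ge2$ with nonempty boundary, complete as a metric space. Its inradius is $\operatorname{inrad}M=\sup_x d(x,\partial M)$. The second fundamental form $\mathrm{II}$ of $\partial M$ is signed so that it is positive for a Euclidean ball. We consider the bounds

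$$K_M\ge\kappa,\qquad K_{\partial M}\ge\nu,\qquad \mathrm{II}\ge-\lambda .\tag{H}$$

The middle condition is vacuous if $n=2$. By the Gauss equation, $K_M\ge\kappa$ and $|\mathrm{II}|\le\lambda$ imply (H) with $\nu=\kappa-\lambda^2$.

**Theorem 1** (Yamaguchi–Zhang). *Let $M_i$ be $n$-manifolds satisfying* (H), *with $\operatorname{inrad}M_i\to0$. Suppose that $(M_i,o_i)$ converges to a complete space $(N,o)$ in the pointed Gromov–Hausdorff sense. Then $N$ is an Alexandrov space of curvature $\ge\nu$ and dimension $\le n-1$.*

*In particular, if $K_{M_i}\ge\kappa$ and $|\mathrm{II}_{\partial M_i}|\le\lambda$, then $N$ has curvature $\ge\kappa-\lambda^2$.*

### Previous work

Gromov [Gr] and Alexander–Bishop [AB] studied manifolds of small inradius under two-sided curvature bounds. Wong [W1, W2] began the study under a lower curvature bound. He attached a warped collar to $M$, which yields an Alexandrov space by Kosovskii's gluing theorem [K].

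Theorem 1 contains the main theorem of Yamaguchi and Zhang [YZ1, Theorem 1.2] and its pointed version [YZ1, §6]. They observed in [YZ2, §1] that their proof works under (H) and gives the bound $\nu$.

That proof occupies Sections 3 and 4 of [YZ1] and has more than thirty intermediate statements. It places $N$ inside the limit of Wong's extensions, and determines the spaces of directions and tangent cones of this subset. It then differentiates the natural map $C_0\to N$, where $C_0$ is the limit of the boundaries with their intrinsic metrics. Finally it identifies $N$ with the quotient of $C_0$ by an isometric involution, and the curvature bound follows.

Huang and Yamaguchi [HY] extended the quotient description to lower Ricci bounds, following the same plan. I know of no other proof.

### What is new

The proof of Theorem 1 in Sections 3 and 4 is new. It consists of two short lemmas and a lifting estimate on a single manifold. It uses no limit of the extensions or of the boundaries, no infinitesimal analysis of singular spaces, and no involution. The warped collar is Wong's idea. The last step is the usual argument that submetries preserve lower curvature bounds (cf. [BGP, §4.6]). No result of [YZ1] is used.

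Section 5 gives two further consequences. The first is the quotient description $N=C_0/f$. The second is the following theorem.

**Theorem 2.** *There is an absolute constant $c_0>0$ with the following property. Suppose that $L>0$ and*
$$K_M\ge-L^2,\qquad K_{\partial M}\ge-L^2,\qquad \mathrm{II}\ge-L,\qquad \operatorname{inrad}M\le c_0/L .$$
*If $\partial M$ is disconnected, then $M$ is diffeomorphic to $A\times[0,1]$, where $A$ is a component of $\partial M$. In particular, $\partial M$ has at most two components.*

This strengthens [YZ1, Theorem 1.5], whose constant depends on $n$, as its authors point out. The two fibration theorems of [YZ1] are applications of the quotient description, and I do not revisit them.

## 2. Background

Write $\tilde\angle_k\,yxz$ for the angle at $x$ of the comparison triangle in the model plane of curvature $k$. A complete length space has *curvature $\ge k$* if every point has a neighbourhood in which all quadruples of distinct points satisfy

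$$\tilde\angle_k\,y_1xy_2+\tilde\angle_k\,y_2xy_3+\tilde\angle_k\,y_3xy_1\le2\pi .\tag{1}$$

This is equivalent to the definition by triangle comparison; see [BGP, §2] or [BBI, §10.1]. Besides the Bishop–Gromov inequality, the proof of Theorem 1 uses two standard results, both also used in [YZ1].

**(T) Toponogov's theorem** ([BGP, §3], [BBI, §10.3]). In a complete connected Riemannian manifold without boundary and with $K\ge k$, inequality (1) holds globally. If $k>0$, we require the three triangles to have perimeter $<2\pi/\sqrt k$. (In dimension one this is trivial, since one of the angles is zero.) In a complete, locally compact length space of curvature $\ge k$ with $k\le0$, the angle between shortest paths $xy$ and $xz$ is at least $\tilde\angle_k\,yxz$.

**(G) Kosovskii's gluing theorem** [K]. Glue two complete Riemannian manifolds with $K\ge k$ by an isometry of their boundaries. If the sum of the two second fundamental forms is positive semidefinite, then the glued space has curvature $\ge k$.

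We need (G) only when the sum is positive definite. For the reader's convenience, the appendix reproves that case, allowing a noncompact boundary.

## 3. Lifting in a thin manifold

Put $S=\partial M$. Let $d_S$ be the intrinsic distance of $S$, taken to be infinite between different components. Call $M$ **$\sigma$-thin** if

$$K_M\ge-\sigma,\qquad K_S\ge-\sigma,\qquad \mathrm{II}\ge-\sigma,\qquad \operatorname{inrad}M\le\sigma .$$

In this section $M$ is $\sigma$-thin, and $\sigma\in(0,1/10]$ is smaller than a suitable absolute constant. All constants in $O(\cdot)$ are absolute.

Attach a straight cylinder to $M$:
$$X=(M\times\{0\})\cup(S\times[0,\infty))\subset M\times[0,\infty).$$
Give $X$ the induced length metric, written $|xy|$. Closed balls in $X$ are compact, so shortest paths exist. Projection to $M$ does not increase length, so on $M=M\times\{0\}$ this metric is the original distance of $M$.

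For $p\in S$ write $p^h=(p,h)$. Then

$$|pp^h|=h,\qquad |p^hq^h|\ge\min\{2h,\ d_S(p,q)\}.\tag{2}$$

Indeed, a path from $p^h$ to $q^h$ either meets $M$ or projects to a path in $S$.

**Lemma 3** (parallelogram inequality). *Let $m,a,b,z\in X$ with $|ma|,|mb|,|mz|<3$. Put $e=2|ma|^2+2|mb|^2-|ab|^2\ge0$. Then*
$$|za|^2+|zb|^2\le2|zm|^2+|ma|^2+|mb|^2+O(\sqrt{e+\sigma}).$$

The number $e$ is small when $m$ is almost a midpoint of $a$ and $b$.

*Proof.* Let $E$ be the space $X$ with the metric on the cylinder changed to
$$dt^2+\phi(t)^2g_S,\qquad \phi(t)=1-2\sigma+2\sigma\exp(-t).$$
Since $1-2\sigma\le\phi\le1$, we have $(1-2\sigma)|xy|\le|xy|_E\le|xy|$.

The sectional curvatures of the warped cylinder are at least
$$\min\{-\phi''/\phi,\ (-\sigma-\phi'^2)/\phi^2\}\ge-3\sigma .$$
Its boundary has second fundamental form $-\phi'(0)g_S=2\sigma g_S$. By (G), the space $E$ has curvature $\ge-3\sigma$.

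By continuity we may assume $m\notin S$, so that $E$ is a smooth Riemannian manifold near $m$. Let $\alpha,\beta,\zeta\in T_mE$ be the initial velocities of shortest $E$-paths from $m$ to $a,b,z$, parametrized on $[0,1]$.

By (T), $|ab|_E$ is at most the distance between the exponentials of $\alpha$ and $\beta$ in the hyperbolic space of curvature $-3\sigma$. That exponential map is $(1+O(\sigma))$-Lipschitz on the ball of radius $3$. Hence

$$|ab|^2\le|\alpha-\beta|^2+O(\sigma),\tag{3}$$

and likewise for the pairs $z,a$ and $z,b$. Therefore
$$|\alpha+\beta|^2=2|\alpha|^2+2|\beta|^2-|\alpha-\beta|^2\le e+O(\sigma)$$
and
$$|za|^2+|zb|^2\le2|\zeta|^2+|\alpha|^2+|\beta|^2-2\langle\zeta,\alpha+\beta\rangle+O(\sigma).$$
The Cauchy–Schwarz inequality finishes the proof. ∎

For $p\in S$, $y\in M$ and $0<h\le1$, define the defect in Pythagoras' theorem by
$$D_h(p,y)=|p^hy|^2-h^2-|py|^2 .$$
A small defect means that we can travel inside $S$ from $p$ almost to $y$, with almost no extra length.

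**Lemma 4.** *The defect $D=D_h(p,y)$ is nonnegative. If $|py|\le2$, there is $q\in S$ with*
$$d_S(p,q)\le|py|+\sqrt D,\qquad |qy|\le3D/h^2 .$$

*Proof.* Let $q$ be the first point of $M$ on a shortest path from $p^h$ to $y$. Put
$$s=d_S(p,q),\qquad \ell=|qy|,\qquad c=\sqrt{h^2+s^2}.$$
Then $|p^hy|=c+\ell$ and $s+\ell\ge|py|$. So
$$D=\big[(s+\ell)^2-|py|^2\big]+2\ell(c-s)$$
is a sum of two nonnegative terms, and each is at most $D$. The first term gives $s\le|py|+\sqrt D$.

If $|py|\le2$, then $s\le c\le|p^hy|\le3$, and so $c-s=h^2/(c+s)\ge h^2/6$. The second term now gives $\ell\le3D/h^2$. ∎

**Proposition 5** (lifting). *For all $p\in S$ and $y\in M$ with $|py|\le2$, there is $q\in S$ with*
$$d_S(p,q)\le|py|+O(\sigma^{1/12}),\qquad |qy|=O(\sigma^{1/12}).$$

*Proof.* **Step 1: lift from the midpoint.** Since $\operatorname{inrad}M\le\sigma$, some $u\in S$ lies within $\sigma$ of the midpoint of a shortest path from $p$ to $y$ in $M$. Thus $|up|,|uy|\le\frac12|py|+\sigma$.

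Apply Lemma 3 to $(m,a,b,z)=(u,p,y,u^1)$. Here $e=O(\sigma)$, and the conclusion reads
$$D_1(u,p)+D_1(u,y)\le O(\sigma^{1/2}).$$
Both defects are nonnegative, so both are $O(\sigma^{1/2})$. Apply Lemma 4 to each, and use the triangle inequality for $d_S$ through $u$. We obtain $\bar p,\bar y\in S$ with
$$|p\bar p|,\ |y\bar y|=O(\sigma^{1/2}),\qquad d_S(\bar p,\bar y)\le|py|+O(\sigma^{1/4}).$$

Put $h=\sigma^{1/12}$. If $d_S(p,\bar p)\le2h$, then $q=\bar y$ has the required properties.

**Step 2: the lift starts on another sheet.** Suppose instead that $d_S(p,\bar p)>2h$. Then $p$ is almost a midpoint of $p^h$ and $\bar p^h$, because (2) gives
$$|p^h\bar p^h|\ge2h,\qquad |pp^h|=h,\qquad |p\bar p^h|\le h+O(\sigma^{1/2}).$$
Apply Lemma 3 to $(m,a,b,z)=(p,p^h,\bar p^h,y)$. Now $e=O(\sigma^{1/2})$, so
$$|p^hy|^2+|\bar p^hy|^2\le2|py|^2+2h^2+O(\sigma^{1/4}).$$
Since $D_h(\bar p,y)\ge0$, we also have
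$$|\bar p^hy|^2\ge h^2+|\bar py|^2\ge h^2+|py|^2-O(\sigma^{1/2}).$$
Subtracting gives $D_h(p,y)=O(\sigma^{1/4})$. Lemma 4 then provides $q\in S$ with
$$d_S(p,q)\le|py|+O(\sigma^{1/8}),\qquad |qy|=O(\sigma^{1/4}/h^2)=O(\sigma^{1/12}).\qquad∎$$

## 4. Proof of Theorem 1

Let $M$ satisfy (H), and put $\Lambda=\max\{1,|\kappa|,|\nu|,|\lambda|\}$. Write $r^{-1}M$ for $M$ with all distances divided by $r$. For $0<r\le1$,

$$\operatorname{inrad}M\le r^2\quad\Longrightarrow\quad r^{-1}M\text{ is }\Lambda r\text{-thin}.\tag{4}$$

**Corollary 6.** *For every $\delta\in(0,1)$ there is $\varepsilon=\varepsilon(\Lambda,\delta)>0$ with the following property. If $M$ satisfies* (H) *and $\operatorname{inrad}M\le\varepsilon$, then for all $p\in S$ and $y\in M$ there is $q\in S$ with*
$$d_S(p,q)\le(1+2\delta)|py|+2\delta,\qquad |qy|\le\delta .$$

*Proof.* Choose $r\le1$ so small that Proposition 5 applies with $\sigma=\Lambda r$ and both of its errors are at most $\delta$. Put $\varepsilon=r^2$. By (4), the proposition holds in $M$ for distances up to $2r$, with errors at most $\delta r$.

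Divide a shortest path from $p$ to $y$ into $k\le|py|/r+1$ pieces of length at most $r$, with endpoints $p=y_0,\dots,y_k=y$. Set $q_0=p$.

Suppose that $q_j\in S$ satisfies $|q_jy_j|\le\delta r$. Then $|q_jy_{j+1}|\le|y_jy_{j+1}|+\delta r\le2r$. So there is $q_{j+1}\in S$ with
$$|q_{j+1}y_{j+1}|\le\delta r,\qquad d_S(q_j,q_{j+1})\le|y_jy_{j+1}|+2\delta r .$$
Sum over $j$ and take $q=q_k$. ∎

*Proof of Theorem 1.* The space $N$ is a length space, being a complete limit of length spaces. Put $S_i=\partial M_i$. Since the inradii tend to zero, every point of $N$ is a limit of points of $S_i$. Corollary 6 and the inequality $d_{S_i}\ge d_{M_i}$ give the following property.

> **(L)** If $p_i\in S_i$ converge to $x\in N$, then every $y\in N$ is the limit of points $q_i\in S_i$ with $d_{S_i}(p_i,q_i)\to|xy|$.

Take distinct points $x,y_1,y_2,y_3\in N$. If $\nu>0$, assume that their mutual distances are less than $\pi/(2\sqrt\nu)$. Choose $p_i\in S_i$ converging to $x$, and choose $q_{i,j}\to y_j$ by (L). Then
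$$d_{S_i}(p_i,q_{i,j})\to|xy_j|,\qquad \liminf_{i\to\infty}d_{S_i}(q_{i,j},q_{i,l})\ge|y_jy_l| .$$

For large $i$, the points $p_i,q_{i,1},q_{i,2},q_{i,3}$ lie in one component of $S_i$. This component is a complete manifold without boundary and has $K\ge\nu$. By (T), the four points satisfy (1) with $k=\nu$ in the metric $d_{S_i}$.

A comparison angle is continuous in the side lengths and increasing in the opposite side. Hence $x,y_1,y_2,y_3$ satisfy (1) as well. So $N$ has curvature $\ge\nu$.

It remains to bound the dimension. Let $0<s\le1$. By (L), a finite $s$-separated subset of the $R$-ball about $x$ lifts, for large $i$, to an $s/2$-separated subset of an intrinsic $(R+1)$-ball in $S_i$. By the Bishop–Gromov inequality, it has at most $C(n,\nu,R)\,s^{1-n}$ points. Thus $N$ is proper, hence geodesic, and has Hausdorff dimension at most $n-1$. ∎

## 5. Two further consequences

### The limit is a quotient by an involution

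In the setting of Theorem 1, we define the limit of the boundaries as an ultralimit. This treats bounded and unbounded diameters together.

Fix a nonprincipal ultrafilter $\omega$. Let $C_0$ consist of the sequences $p_i\in S_i$ with $|o_ip_i|$ bounded. Give it the distance $d=\lim_\omega d_{S_i}\in[0,\infty]$, and identify sequences at distance zero. By Gromov's compactness theorem, each class of points at finite mutual distance is a pointed Gromov–Hausdorff limit of boundary components along a subsequence. In particular, each class is a geodesic space.

The inclusions $S_i\subset M_i$ induce a surjective $1$-Lipschitz map $\eta_0:C_0\to N$. When the boundaries converge componentwise, these are the objects $C_0$ and $\eta_0$ of [YZ1].

**Theorem 7** ([YZ1, §4]). *There is an isometry $f$ of $C_0$ with $f^2=\mathrm{id}$ such that $\eta_0$ induces an isometry $C_0/f\to N$.*

*Proof.* Property (L) gives:

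$$\text{for all }p\in C_0\text{ and }y\in N,\text{ some }q\in\eta_0^{-1}(y)\text{ has }d(p,q)=|\eta_0(p)\,y|.\tag{5}$$

We first show that fibres have at most two points. Suppose that a fibre contains three. Take $r>0$ so small that their mutual distances exceed $2r$, and put $\sigma=\Lambda r$.

For $\omega$-almost all $i$, the manifold $r^{-1}M_i$ is $\sigma$-thin. It has boundary points $p,q,u$ whose mutual distances are at most $\sigma$ in the manifold and at least $2$ in the boundary. By (2), Lemma 3 applied to $(p,p^1,q^1,u^1)$ gives $8\le4+O(\sqrt\sigma)$. This is false for small $r$.

Define $f$ by requiring the fibre through $p$ to be $\{p,fp\}$. We claim that $d(fp,fq)\le d(p,q)$ for all $q$ near a given point $p$.

- Suppose $fp=p$. Applying (5) to $fq$ and $\eta_0(p)$ gives $d(fq,p)=|\eta_0(q)\,\eta_0(p)|\le d(p,q)$.
- Suppose $fp\ne p$ and $d(p,q)<\frac12d(p,fp)$. By (5), one of $q,fq$ lies within $d(p,q)$ of $fp$. The triangle inequality excludes $q$, so it is $fq$.

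This proves the claim, and shows that $f$ is continuous. Along a unit-speed shortest path $\gamma$, consider the largest $t$ with $d(f\gamma(0),f\gamma(t))\le t$. By the claim, it is the final time. So $f$ is $1$-Lipschitz, and since $f^2=\mathrm{id}$, it is an isometry.

Finally, (5) gives $|\eta_0(p)\,\eta_0(q)|=\min\{d(p,q),d(p,fq)\}$, which is the quotient metric. ∎

### Proof of Theorem 2

Let $\sigma$ be a sufficiently small absolute constant, and put $c_0=\sigma^2$. After multiplying distances by $L/\sigma$, the manifold $M$ is $\sigma$-thin.

Let $A$ be a component of $S$, and let $B=S\setminus A$, which is closed and nonempty. Let $d_A,d_B$ be the distance functions from these sets on $M$, and put $w=d_A+d_B$.

**Step 1: $w=O(\sqrt\sigma)$ everywhere.** Let $y\in M$. The function $d_A-d_B$ changes sign on the union of shortest paths from $y$ to $A$ and to $B$. So there is a point $m$ with
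$$|my|\le w(y),\qquad d_A(m)=d_B(m)\le\sigma .$$
Let $a\in A$ and $b\in B$ be nearest points to $m$. By (2), $|a^1b^1|\ge2$.

Suppose that $w(y)\le1$. Lemma 3 applies to $(m,a^1,b^1,y)$ with $e=O(\sigma)$, and gives
$$(1+d_A(y))^2+(1+d_B(y))^2\le|ya^1|^2+|yb^1|^2\le2w(y)^2+2+O(\sqrt\sigma).$$
Hence $w\le w^2+O(\sqrt\sigma)$ wherever $w\le1$.

For small $\sigma$ this excludes the value $w=1/2$. Since $w(m)\le2\sigma$ and $M$ is connected, $w<1/2$ everywhere. The same inequality now gives $w=O(\sqrt\sigma)$.

**Step 2: a flow from $A$ to $B$.** We use the critical point argument of Grove and Shiohama [GS], in the space $E$ from the proof of Lemma 3. Put $A^1=A\times\{1\}$ and $B^1=B\times\{1\}$.

At an interior point $x$ of $M$, let $\alpha,\beta$ be the initial velocities of any shortest $E$-paths to $A^1$ and $B^1$, parametrized on $[0,1]$. Their lengths lie in $[1,1+w(x)]$. By (2) and (3), $|\alpha-\beta|^2\ge4-O(\sigma)$. So Step 1 shows that $\angle(\alpha,\beta)>2\pi/3$ when $\sigma$ is small.

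It follows that each point of $M$ has a neighbourhood carrying a smooth unit vector field with the following property: at interior points, it makes an angle $>2\pi/3$ with every shortest path to $A^1$.

- Near an interior point, extend $\beta/|\beta|$. The property persists nearby because limits of shortest paths are shortest paths.
- Near a point of $A$, take $\nabla d_A$. There the only shortest path to $A^1$ starts in the direction $-\nabla d_A$.
- Near a point of $B$, take $-\nabla d_B$, which is the direction of the shortest path to $B^1$.

A partition of unity combines these into a smooth field $V$ with $|V|\le1$. It points inward along $A$ and outward along $B$.

By the first variation formula, the function $d_E(\cdot,A^1)$ increases at rate at least $1/2$ along $V$. On $M$ this function takes values in $[1,3/2]$. Since $M$ is complete, every maximal integral curve therefore runs from $A$ to $B$ in finite time.

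By transversality, the travel time $\tau(a)$ depends smoothly on the starting point $a\in A$. If $\Phi$ denotes the flow of $V$, then $(a,s)\mapsto\Phi_{s\tau(a)}(a)$ is a diffeomorphism $A\times[0,1]\to M$. ∎

## Appendix. The case of the gluing theorem used above

This appendix only reproves a case of the published result (G), and can be skipped. The idea of smoothing across the seam is due to Perelman [P] and Kosovskii [K].

Let $g_1$ be the metric of $M$ and $g_0$ the warped metric on the cylinder. Both have $K\ge k=-3\sigma$. Use normal coordinates $(p,t)$ near $S$, with $t\le0$ on $M$. Extend both metrics smoothly across $S$, keeping the form $dt^2+\gamma_t$.

Then $g_1=g_0+tH$ for a smooth symmetric tensor $H$ with $H(\partial_t,\cdot)=0$. On $TS$, the tensor $H$ is twice the sum of the second fundamental forms, which is positive definite. So $H\ge0$ near $S$.

Choose a smooth concave function $\Psi$ with $\Psi(s)=\min\{s,0\}$ for $|s|\ge1$, such that $-\Psi''$ is even and nonincreasing on $[0,1]$. Then $0\le\Psi'\le1$ and $\Psi'(1-\Psi')\le-\Psi''$.

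For a small positive smooth function $\rho$ on $S$, put
$$s=t/\rho,\quad \psi=\rho\Psi(s),\quad \theta=\Psi'(s),\quad \mu=-\Psi''(s)/\rho,\quad \ell=dt-s\,d\rho .$$
On the strip $|t|\le\rho$, replace the metric of $E$ by $\hat g=g_0+\psi H$. The resulting metric is smooth everywhere.

Work in a relatively compact chart, and let $o(1)$ refer to $\|\rho\|_{C^2}\to0$ there. On the strip,
$$\psi=o(1),\qquad d\psi=\theta\,dt+o(1),\qquad \partial^2\psi=-\mu\,\ell\otimes\ell+o(1).$$
So, up to $o(1)$, the $2$-jet of $\hat g$ is the convex combination of the $2$-jets of $g_0,g_1$ with weights $1-\theta,\theta$, plus the second-order term $-\mu\,\ell\otimes\ell\otimes H$.

For constant coordinate fields $u,v$, the curvature $R=\langle R(u,v)v,u\rangle$ of a metric $g$ is
$$R=\partial_u\partial_vg(u,v)-\tfrac12\partial_u^2g(v,v)-\tfrac12\partial_v^2g(u,u)+|\nabla_uv|^2-\langle\nabla_uu,\nabla_vv\rangle .$$
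Along $S$, the connections of $g_1$ and $g_0$ differ by
$$\tfrac12\big(dt(u)Hv+dt(v)Hu-H(u,v)\partial_t\big).$$
Put $\xi=\ell(u)v-\ell(v)u$. For bounded $u,v$, substitution gives
$$\hat R=(1-\theta)R_0+\theta R_1+\frac\mu2H(\xi,\xi)+\frac{\theta(1-\theta)}4\Big(H(u,u)H(v,v)-H(u,v)^2-|H\xi|^2\Big)+o(1).$$

Since $H\ge0$, we have $H(u,v)^2\le H(u,u)H(v,v)$ and $|H\xi|^2\le\|H\|\,H(\xi,\xi)$. Also $\mu\ge\theta(1-\theta)/\rho$. So the terms involving $H$ have nonnegative sum once $\rho\|H\|\le2$. Thus $K_{\hat g}\ge k-o(1)$.

Finally, take $\rho=\sum_j\epsilon_j\chi_j$, where $\{\chi_j\}$ is a locally finite partition of unity on $S$ with compact supports. Choosing the $\epsilon_j>0$ small makes all errors as small as we wish, uniformly over $S$.

Hence $E$ is a limit, with bi-Lipschitz constants tending to $1$, of complete smooth metrics whose lower curvature bounds tend to $k$. Inequality (1) passes to the limit. ∎
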